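\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\Sc}{{\rm Sc}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Et}{\widetilde{\mathbb E}}
\newcommand{\Pt}{\widetilde{\mathbb P}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\A}{{\mathsf A}}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent
{\bf\large The sharp range of the counting formulas for moments of secular coefficients}

\begin{quote}\small
Abstract: Moments of secular coefficients over the classical groups count
non-negative integer matrices with given line sums, once the dimension $N$ is at
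least the sum of all entries. We find the dimension at which these formulas
become asymptotically correct, and show that the transition follows a
Tracy--Widom law. For $k\times k$ magic squares with line sum $j$, the condition
$N\ge kj$ is replaced by a threshold at $2j+2\sqrt{j(j+k)}$, uniformly in
$j\ge1$ as $k\to\infty$. The same is proved for three classes of symmetric
matrices, and for unequal line sums under a regularity condition.
\end{quote}

\section{Introduction}

Several enumeration problems for integer matrices are solved by averages over the
classical groups. Define the secular coefficients of a matrix $U$ by
$\det(I+zU)=\sum_j\Sc_j(U)z^j$. For a partition
$\mu=(\mu_1\ge\dots\ge\mu_k\ge1)$ put $\Sc_\mu=\prod_a\Sc_{\mu_a}$, and consider
the Haar averages
\begin{equation}\label{Z}
\begin{aligned}
Z^{\rm U}_N&=\E_{U(N)}|\Sc_\mu|^2,&
Z^{\rm O}_N&=\E_{O(N)}\Sc_\mu,\\
Z^{\rm Sp}_N&=\E_{USp(N)}\Sc_\mu,&
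Z^{\rm sym}_N&=\E_{O(N)}\det(I+U)\,\Sc_\mu .
\end{aligned}
\end{equation}
Throughout, $N$ is even in the case Sp, and $|\mu|$ is even in the cases O and Sp.
Let $Z^{\rm U}_\infty$ be the number of $k\times k$ non-negative integer matrices
whose row sums and column sums are both $\mu$. Let $Z^{\rm sym}_\infty$ count the
symmetric ones, and let $Z^{\rm O}_\infty$ and $Z^{\rm Sp}_\infty$ count the
symmetric ones with zero and with even diagonal respectively. Then
\begin{equation}\label{stable}
Z_N=Z_\infty\qquad\text{for }N\ge|\mu| .
\end{equation}
This is due to Diaconis and Gamburd \cite{DG} for U, O and Sp, and to Forrester
and Gamburd \cite[Prop.~1]{FG} for sym.

For every $N$, the identities of Rains \cite{Ra} and Baik and Rains \cite{BR1}
express the averages through Kostka numbers:
\begin{equation}\label{Kostka}
Z^{\rm U}_N=\sum_{\lambda_1\le N}K_{\lambda\mu}^2,\quad
Z^{\rm O}_N=\sum_{\substack{\lambda_1\le N\\ \lambda'\ {\rm even}}}K_{\lambda\mu},\quad
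Z^{\rm Sp}_N=\sum_{\substack{\lambda_1\le N\\ \lambda\ {\rm even}}}K_{\lambda\mu},\quad
Z^{\rm sym}_N=\sum_{\lambda_1\le N}K_{\lambda\mu}.
\end{equation}
The one-row shape shows that the range in (\ref{stable}) cannot in general be
enlarged if exact equality is wanted. We show that asymptotic equality holds in
a much larger range, and we determine that range. For example, if $H_k(j)$ is
the number of $k\times k$ magic squares with line sum $j$, then as $k\to\infty$,
uniformly in $j\ge1$ and $N\ge1$,
\begin{equation}\label{magic}
\frac{\E_{U(N)}|\Sc_j|^{2k}}{H_k(j)}
=F_2\left(\frac{N-2j-2\sqrt{j(j+k)}}
{k^{-2/3}\,(j(j+k))^{1/6}\,(\sqrt j+\sqrt{j+k})^{4/3}}\right)+o(1),
\end{equation}
where $F_2$ is the GUE Tracy--Widom distribution function. For $j=k$ the
dimension needed drops from $k^2$ to about $(2+2\sqrt2)k$.

The closest earlier results are as follows. Gorodetsky \cite{Go} showed that for
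every $N$ the unitary average counts the matrices whose heaviest down-right path
has weight at most $N$; this is an exact formula, without large $k$ asymptotics.
For $\mu=(1^k)$ our matrices are permutations and involutions, and the limit laws
are those of Baik, Deift and Johansson \cite{BDJ} and Baik and Rains \cite{BR2}.
Johansson \cite{Jo} proved the Tracy--Widom law for matrices with independent
geometric entries, and the constants in (\ref{magic}) are his, for entries of
mean $j/k$. Fixing all line sums conditions that model on an event of
exponentially small probability, so his theorem does not transfer directly. For
the related model of multiset permutations, Gerin \cite{Ge} found the leading
order and asked about the fluctuations. We know of no earlier fluctuation theorem
for the uniformly random matrices considered here, beyond $\mu=(1^k)$.

The result is stated in Section \ref{s2}. The proof works on the group, with the
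random function $\log\det(I+zU)$, a viewpoint used for secular coefficients in
\cite{NPS}. In Section \ref{s3} we tilt Haar measure by a product of
characteristic polynomials. The Tracy--Widom factor then appears in the
normalization, while the fluctuations of the random function are asymptotically
independent of $N$. In Section \ref{s4} we show that $\Sc_\mu$ equals the tilting
weight times a correction which depends only on those fluctuations. The saddle
point used there is the one in the enumerations \cite{CM,BH,MM}. The pieces are
combined in Section \ref{s5}.

\section{The transition and its consequences}\label{s2}

There are unique $\alpha_1,\dots,\alpha_k\in(0,1)$ such that
\begin{equation}\label{alpha}
\mu_a=\sum_{b=1}^k\zeta_{ab},\qquad
\zeta_{ab}:=\frac{\alpha_a\alpha_b}{1-\alpha_a\alpha_b}.
\end{equation}
Indeed, $x_a=-\log\alpha_a$ is the minimizer on $(0,\infty)^k$ of the strictly
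convex proper function
$\sum\mu_ax_a-\frac12\sum_{a,b}\log(1-e^{-x_a-x_b})$. The matrix $[\zeta_{ab}]$ is
Barvinok's typical table \cite{Ba}. Adapting the terminology of \cite{LM}, we call
a sequence of partitions \emph{tame} if $\max\zeta_{ab}\le C_0\min\zeta_{ab}$ for
a fixed $C_0$. No condition is placed on the common size of the $\zeta_{ab}$. Put
\[
N_c=2\sum_a\frac{\alpha_a}{1-\alpha_a},\qquad
\sigma^3=\sum_a\frac{\alpha_a(1+\alpha_a)}{(1-\alpha_a)^3}.
\]
Let $\A_s$ be the operator on $L^2(0,\infty)$ with kernel $\Ai(x+y+s)$, and set
$\A_\infty=0$. In the normalization of \cite{BR2}, the Tracy--Widom distribution
functions \cite{TW,FS} are
\[
F_1=\det(I-\A_s),\qquad F_2=\det(I-\A_s^2),\qquad
F_4=\tfrac12\big(\det(I-\A_s)+\det(I+\A_s)\big).
\]
They are continuous, with values in $(0,1)$ for real $s$.

\begin{thm}\label{main}
Let $\mu$ run through a tame sequence with $k\to\infty$. Then
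\[
\sup_N\left|\frac{Z_N}{Z_\infty}-F\Big(\frac{N-N_c}{\sigma}\Big)\right|\to0,
\]
where $F=F_2$ in the case {\rm U}, $F=F_4$ in the case {\rm O}, and $F=F_1$ in
the cases {\rm Sp} and {\rm sym}. In particular $Z_N\sim Z_\infty$ if and only if
$(N-N_c)/\sigma\to+\infty$.
\end{thm}

For $\mu=(j^k)$ we have $C_0=1$ and $\alpha_a^2=j/(j+k)$, which gives
(\ref{magic}) and its three symmetric analogues.

More generally, a sequence is tame if $\mu_1\le(2-\eta)\mu_k$ with $\eta>0$
fixed. To see this, note that $y/(e^y-1)$ and $e^y/(e^y-1)$ are decreasing.
Comparing rows $1$ and $k$ of (\ref{alpha}) term by term gives
\[
\frac{\mu_1}{\mu_k}\ge\max\Big(\frac{2x_k}{x_1+x_k},\,e^{x_k-x_1}\Big),
\qquad\text{while}\qquad
\frac{\zeta_{11}}{\zeta_{kk}}\le e^{2(x_k-x_1)}\frac{x_k}{x_1}.
\]
A sequence is also tame if $\mu_1/\mu_k$ is bounded and $\mu_1=o(k)$, since then
$\alpha_1/\alpha_k$ is bounded and $k\alpha_k^2\le\mu_k$.

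Some hypothesis is necessary. If $\mu=(m,1^{k-1})$ with $m/k\to\infty$, then
$\zeta_{11}>m-k$, so $\sigma$ is at least of order $m$. However, by
(\ref{Kostka}), $Z^{\rm U}_N/Z^{\rm U}_\infty$ passes from $0$ to $1$ between
$N=m-1$ and $N=m+k$.

For a square matrix $X$, let $T(X)$ be the largest sum of entries along a
down-right path between opposite corners.

\begin{cor}
Let $X$ be uniformly distributed among the non-negative integer matrices with
row and column sums $\mu$, with $\mu$ as in Theorem \ref{main}. Then the law of
$(T(X)-N_c)/\sigma$ tends to $F_2$. If instead $X$ is a uniformly distributed
$k\times k$ doubly stochastic matrix, the law of $2^{-4/3}k^{2/3}(T(X)-4)$ tends
to $F_2$.
\end{cor}

\noindent Proof. \quad
The RSK correspondence maps $T(X)$ to $\lambda_1$, so the first claim follows
from (\ref{Kostka}). For fixed $k$, a uniform magic square divided by $j$
converges in law to a uniform doubly stochastic matrix as $j\to\infty$. Since
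(\ref{magic}) is uniform in $j$, we may take this limit first. \hfill$\square$

\medskip
Our method needs a positive tilting weight. It does not cover the unitary
formula with different row and column sums, which includes Gerin's model, and we
do not treat the $0$--$1$ and block matrices of \cite{FG}.

\section{Averages of exponentials}\label{s3}

The ratios $Z_N/Z_\infty$ are nondecreasing in $N$, by (\ref{Kostka}). It is
therefore enough to compare a sequence with $(N-N_c)/\sigma\to s\in\mathbb R$
against one with $N\ge|\mu|$ and $s=+\infty$, and we may pass to subsequences.
From now on $(N-N_c)/\sigma\to s\in\mathbb R\cup\{+\infty\}$ and $k$ is large. The
constants $c,C>0$, and those implied by $\lesssim$ and $\asymp$, may depend on
$C_0$ and $s$.

Put
\[
r=\max\alpha_a,\qquad h=1-r,\qquad K=kr,\qquad v=kr^2,\qquad
V_a=\sum_b\zeta_{ab}(1+\zeta_{ab}).
\]
Tameness gives $\alpha_a\asymp r$ and $1-\alpha_a\asymp h$. Hence
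\begin{equation}\label{scales}
\mu_a\asymp v/h,\qquad V_a\asymp v/h^2,\qquad N_c\asymp K/h,\qquad
\sigma h\asymp K^{1/3}.
\end{equation}
As $\mu_a\ge1$ we have $v\gtrsim1$, so $K=\sqrt{kv}\to\infty$.

For power series without constant term, write
\[
[b,f]=\sum_{m}mb_mf_m,\qquad \|b\|_D^2=\sum_mm|b_m|^2,\qquad
|b|_*^2=h\sum_mm^2|b_m|^2(1+h/8)^{2m}.
\]
A series is called real if its coefficients are real. The series
$e_u(z)=-\log(1-uz)$ satisfies $[e_u,f]=f(u)$, and $|e_u|_*\lesssim|u|$ for
$|u|\le1-h/4$. By Cauchy--Schwarz, $|b'(z)|\lesssim|b|_*/h$ for $|z|\le1+h/16$.
We set
\[
\ell=\sum_ae_{\alpha_a},\qquad\text{so that}\qquad
|\ell|_*\lesssim K,\quad \alpha_a\ell'(\alpha_a)=\mu_a .
\]

Let $f(z)=\log\det(I+zU)$. For $b$ analytic near the closed unit disc, let
$\bar b$ be the series with conjugate coefficients, and define
\[
\phi_b(z)=\exp\big(b(z)-\bar b(1/z)\big),\qquad
H_N(b)=\big[\hat\phi_b(N+i+l)\big]_{i,l\ge0}.
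\]
This Hankel matrix is trace class. It has norm at most $1$, because $|\phi_b|=1$
on the unit circle. The Geronimo--Case--Borodin--Okounkov formula \cite{BO} reads
\begin{equation}\label{BO}
\E_{U(N)}e^{2\Re[b,f]}=e^{\|b\|_D^2}\det\big(I-H_{N+1}(b)H_{N+1}(b)^*\big).
\end{equation}
Let $O^\epsilon(N)$ be the component of $O(N)$ with determinant $\epsilon=\pm1$.
For real $b$, the formulas of Basor and Ehrhardt \cite{BE} (see \cite[\S1]{CJ} for
their form as group averages) combine, once the fixed eigenvalues $\pm1$ are
included, into
\begin{equation}\label{BE}
\E_{O^\epsilon(N)}e^{[b,f]}
=e^{\frac12\|b\|_D^2+[b,\m]}\det\big(I+\epsilon H_N(b)\big),\qquad
\m=\tfrac12\log(1-z^2).
\end{equation}

Adding a deterministic series to $f$ adds the same series to $\m$. In this way we
obtain \emph{real ensembles} $\E_{N,\epsilon,\m}$ obeying (\ref{BE}), for each of
the four functions $\m=\pm\frac12\log(1-z)\pm\frac12\log(1+z)$. Under
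$\E_{N,\epsilon,\m}$, the function $f(-z)$ follows the ensemble
$(N,(-1)^N\epsilon,\m^-)$, where $\m^-(z)=\m(-z)$.

Put $\Phi(f)=\prod_a[z^{\mu_a}]e^{f(z)}$. By Weyl's integration formula, deleting
the eigenvalues $\pm1$ from $O^-(N+2)$, $N$ even, gives the eigenvalues of
$USp(N)$. Deleting the eigenvalue $-1$ from $O^-(N+1)$ gives those of $O(N)$
weighted by $\det(I+U)$. Therefore
\begin{equation}\label{dict}
\begin{aligned}
Z^{\rm O}_N&=\tfrac12\textstyle\sum_\epsilon\E_{N,\epsilon,\m}\Phi,
&\m&=\tfrac12\log(1-z^2),\\
Z^{\rm Sp}_N&=\E_{N+2,-1,\m}\Phi,&\m&=-\tfrac12\log(1-z^2),\\
Z^{\rm sym}_N&=\E_{N+1,-1,\m}\Phi,&\m&=\tfrac12\log\big((1+z)/(1-z)\big).
\end{aligned}
\end{equation}

The determinants have a standard Airy limit. We need it uniformly in $r$ and
under perturbation of the symbol, so we give the proof.

\begin{prop}\label{airy}
Uniformly for bounded $|\delta|_*$, the determinant in (\ref{BO}) with
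$b=\ell+\delta$ tends to $\det(I-\A_s^2)$. For real $\delta$, the determinant in
(\ref{BE}) tends to $\det(I+\epsilon\A_s)$. Moreover, for all real $b$ and $\delta$,
\begin{equation}\label{trace}
|\tr H_N(b)|\lesssim|b|_*K^{-1/2},\qquad
|\tr H_N(\ell+\delta)|\lesssim1+|\delta|_*^{3/2}.
\end{equation}
\end{prop}

\noindent Proof. \quad
By Cauchy--Schwarz,
$\sum_{m\ge N}|\hat\phi_b(m)|\lesssim N^{-1/2}\|\phi_b'\|_{L^2}
\lesssim(Nh)^{-1/2}|b|_*$. This is the first bound in (\ref{trace}), and it implies
the second when $|\delta|_*\ge K^{1/3}$. Assume now that $|\delta|_*\le K^{1/3}$.

Let $\psi=\phi_{\ell+\delta}/\phi_{\ell+\delta}(1)$. The divisor has modulus one,
and equals $1$ for real $\delta$. For $|t|\le\pi\sigma$ put
\[
G(t)=N_c^{-1}z\psi'(z)e^{-N_c\xi/\sigma},\qquad \xi=1+it,\quad z=e^{\xi/\sigma}.
\]
Taylor's theorem gives
\begin{equation}\label{cubic}
\log\phi_\ell(e^u)=N_cu+\sigma^3u^3/3+O(K|u/h|^5),\qquad|u|\le h/4 .
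\end{equation}
For $0<\beta<1$ one has
\[
\frac{\beta}{1-\beta}-\Re\frac{\beta e^{i\theta}}{1-\beta e^{i\theta}}
=\frac{\beta(1+\beta)(1-\cos\theta)}{(1-\beta)|1-\beta e^{i\theta}|^2}.
\]
Take $\beta=\alpha_ae^{\eta}$, integrate over $|\eta|\le1/\sigma$ and sum over
$a$. With $\theta=t/\sigma$, this yields
\[
|\phi_\ell(z)|\le\phi_\ell(e^{1/\sigma})
\exp\Big(-cK^{2/3}\frac{\theta^2}{h^2+\theta^2}\Big).
\]
On the same circle, $\log|\phi_\delta|=O(|\delta|_*/(\sigma h))=O(1)$. The
function $z\psi'/\psi$ is $O(K/h)$ there, and its squared $L^2(d\theta)$ norm is
$O(K^2/h)$. Consequently
\[
|G(t)|\lesssim e^{-ct^2}\quad(|t|\le\sigma h),\qquad
\int_{|t|>\sigma h}|G|^2dt\lesssim\sigma h\,e^{-cK^{2/3}}\to0 .
\]

Put $s_m=(m-N_c)/\sigma$. Cauchy's formula says that
\[
\sigma\frac m{N_c}e^{s_m}\hat\psi(m)=\frac1{2\pi}\int G(t)e^{-is_mt}dt .
\]
By Parseval's identity, $\sigma\sum_{m\ge N}e^{2s_m}|\hat\psi(m)|^2\lesssim1$.
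Hence $\sum_{m\ge N}|\hat\psi(m)|\lesssim1$, which completes (\ref{trace}).

If $|\delta|_*$ is bounded, (\ref{cubic}) shows that $G(t)\to e^{\xi^3/3}$
pointwise, and so in $L^2$. Since
$e^y\Ai(y)=\frac1{2\pi}\int e^{\xi^3/3-iyt}dt$, Parseval's identity now gives
\[
\sigma^{-1}\sum_{m\ge N}e^{2s_m}\big|\sigma\hat\psi(m)-\Ai(s_m)\big|^2\to0 .
\]
Thus the kernel $\sigma\hat\psi(N+\lfloor\sigma x\rfloor+\lfloor\sigma y\rfloor)$
tends to $\A_s$ in Hilbert--Schmidt norm. Its trace $\sum_{i\ge0}\hat\psi(N+2i)$
tends to $\frac12\int_s^\infty\Ai=\tr\A_s$. These two facts imply convergence of
the determinants. \hfill$\square$

\medskip
Let $W(b)$ denote $e^{2\Re[b,f]}$ in the unitary case and $e^{[b,f]}$ in the real
cases. Let $\Pt$, $\Et$ refer to the probability measure obtained by weighting
the ensemble with $W(\ell)$, and write
\[
f=\ell+g .
\]
The limits in Proposition \ref{airy} are positive, as they are non-negative and
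$F_2(s)>0$. Also $\det(I+\epsilon H)\le e^{|\tr H|}$ for a real symmetric trace
class contraction $H$. So (\ref{BO}) and (\ref{BE}) give
\begin{align}
\Et e^{2\Re[\delta,g]}&=J\,e^{\|\delta\|_D^2},& J&\le C
&&\text{(unitary case)},\label{LU}\\
\Et e^{[\delta,g]}&=J\,e^{\frac12\|\delta\|_D^2+[\delta,\m]},
& J&\le e^{C(1+|\delta|_*^{3/2})}&&\text{(real cases, $\delta$ real)}.\label{LR}
\end{align}
Here $J$ is a ratio of determinants, and $J\to1$ uniformly for bounded
$|\delta|_*$. We measure $g$ in the norm
\[
\|g\|=\sup_{|z|\le1-h/2}\frac{|g(z)-g(r)|}{L(z)},\qquad
L(z)=\log\Big(2+\frac{|z-r|}h\Big).
\]

\begin{prop}\label{fluct}
{\rm(a)} For all $t>0$, $\Pt(\|g\|>t)\le Ce^{-ct^2}$.

{\rm(b)} Let $P_k(g)=\Lambda(g)+\int\Lambda_x(g)\Lambda'_x(g)\,d\nu(x)$, where the
$\Lambda$'s are real-valued, real-linear functionals of norm $O(1)$, and $\nu$ is
a signed measure of total variation $O(1)$. Let $X_k(g)$ be real functions with
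$X_k=e^{P_k+o(1)}$ uniformly on each fixed ball $\|g\|\le R$. Suppose that
$\Et|X_k|^p=O(1)$ for some $p>1$, for each choice of $(N,\epsilon)$ considered.
Then $\Et X_k\asymp1$, and $\Et X_k$ changes by $o(1)$ if $(N,\epsilon)$ is
replaced by another such choice, with the same $\m$ but possibly another $s$.
\end{prop}

\noindent Proof. \quad
(a) For $|z|\le1-h/4$ we have
\[
\|e_z-e_r\|_D^2=\log\frac{|1-rz|^2}{(1-|z|^2)(1-r^2)}\lesssim L(z),\qquad
|\m(z)-\m(r)|\lesssim L(z).
\]
Apply (\ref{LU}) or (\ref{LR}) to multiples of $e_z-e_r$, taking real parts of the
coefficients in the real cases. This gives
$\Et e^{\lambda|g(z)-g(r)|}\le e^{C(1+\lambda^2)L(z)}$ for $\lambda>0$.

Cover $|z|\le1-h/2$ by discs of radius $h/8$ whose centres $z_i$ form an
$h/8$-separated subset. Let $M_i$ be the maximum of $|g-g(r)|$ on the $i$th disc.
It is at most a constant times the mean of $|g-g(r)|$ over the concentric circle
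of radius $h/4$. Jensen's inequality gives
$\Et e^{\lambda M_i}\le e^{C(1+\lambda^2)L(z_i)}$, whence
$\Pt(M_i>tL(z_i))\le e^{(C-ct^2)L(z_i)}$. Now sum over $i$, using
$\sum_ie^{-3L(z_i)}\lesssim1$.

(b) By the Hahn--Banach and Riesz theorems, a functional of norm $O(1)$ has the
form $\Re[\delta,g]$, where $\delta=\int L(z)^{-1}(e_z-e_r)\,d\omega(z)$ and
$\omega$ is a complex measure of total variation $O(1)$ on $|z|\le1-h/2$. Then
$|\delta|_*$, $\|\delta\|_D$ and $[\delta,\m]$ are bounded. By (\ref{LU}) and
(\ref{LR}), the joint Laplace transform of any fixed number of such functionals is
independent of $(N,\epsilon)$ up to $o(1)$, uniformly in the functionals. The same
follows for their mixed moments, and hence for each moment of $P_k$.

As $|P_k|\lesssim1+\|g\|^2$, part (a) bounds an exponential moment of $P_k$. So
along subsequences $P_k$ has the same limit law for both choices of
$(N,\epsilon)$. By (a) again, $X_k-e^{P_k}\to0$ in probability. Uniform
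integrability finishes the proof. \hfill$\square$

\section{Saddle point estimates for the secular coefficients}\label{s4}

In this section we assume $v\to\infty$, and we set
\[
B=k^{1/2}v^{1/4}=o(K).
\]
For $|\theta|\le\pi$ write $x=|\theta|/h$, and define
\[
S_a(\theta)=\ell(\alpha_ae^{i\theta})-\ell(\alpha_a)-i\mu_a\theta,\qquad
u_a(\theta)=g(\alpha_ae^{i\theta})-g(\alpha_a),
\]
\[
p_a=\int_{-\pi}^\pi e^{S_a}\frac{d\theta}{2\pi},\qquad
d\chi_a=\frac{e^{S_a}d\theta}{2\pi p_a},\qquad R_a=\int e^{u_a}d\chi_a .
\]
Cauchy's formula gives the exact factorization
\begin{equation}\label{factor}
\Phi(f)=\cN\,e^{[\ell,f]}\prod_aR_a,\qquad \cN=\prod_ap_a\alpha_a^{-\mu_a}.
\end{equation}

By tameness,
\begin{equation}\label{d}
D_{ab}(\theta):=\log\frac{|1-\alpha_a\alpha_be^{i\theta}|}{1-\alpha_a\alpha_b}
\asymp d(\theta):=\log\Big(1+\frac{r^2\sin^2(\theta/2)}{h^2}\Big).
\end{equation}
We have $\Re S_a=-\sum_bD_{ab}$, and $\log(1+r^2x^2)\ge r^2\log(1+x^2)$. With
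$t=\theta\sqrt{V_a}$, so that $x\asymp|t|/\sqrt v$, it follows that
\begin{equation}\label{S}
\Re S_a\le-cv\log(1+x^2),\qquad S_a=-t^2/2+O(vx^3).
\end{equation}
Thus $p_a\sim(2\pi V_a)^{-1/2}$. In the variable $t$, the density of $\chi_a$
tends to the standard normal density and is bounded by $C(1+ct^2/v)^{-cv}$. All of
this is uniform in $a$.

We also have
\begin{equation}\label{u}
|u_a|\lesssim r\|g\|\log(1+x),\qquad
|u_a-i\theta\alpha_ag'(\alpha_a)|\lesssim r\|g\|x^2 .
\end{equation}
For $x\le2\pi$ this follows from Cauchy's estimates $|g'|\lesssim\|g\|/h$ and
$|g''|\lesssim\|g\|/h^2$, valid for $|z|\le r$ with $|z-r|\lesssim h$. If $x>2\pi$
then $r>1/2$, and (\ref{u}) follows from the definition of the norm. Finally put
\[
y_a=V_a^{-1/2}\Im\big(\alpha_ag'(\alpha_a)\big),\qquad
P(g)=\sum_a\int\big(u_a+\tfrac12u_a^2\big)d\chi_a .
\]

\begin{prop}\label{local}
{\rm(a)} $\Re P$ has the form required in Proposition \ref{fluct}(b), and
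$\prod_aR_a=e^{P+o(1)}$ uniformly on each fixed ball.

{\rm(b)} For every $\eta>0$, all large $k$ and all $\|g\|\le B$,
\[
\sum_a\log|R_a|\le\tfrac12\sum_ay_a^2+C\|g\|+\eta\|g\|^2 .
\]
\end{prop}

\noindent Proof. \quad
Put $\tau=\|g\|/\sqrt k$, so that $r\|g\|=\tau\sqrt v$ and
$|\alpha_ag'(\alpha_a)|V_a^{-1/2}\lesssim\tau$.

The linear term of $P$ contains a cancellation. Since $e^{S_a}$ is periodic,
$\int S_a'\,d\chi_a=0$. Hence $\int u_a\,d\chi_a$ is unchanged when $g$ is replaced
by
\[
F=g-\kappa z\ell'(z),\qquad
\kappa=\alpha_ag'(\alpha_a)/V_a=O(r\|g\|h/v).
\]
This choice makes $F'(\alpha_a)=0$. On $|z|\le r$ we have
$|z\ell'|\lesssim v/h$ and $|(z\ell')''|\lesssim v/h^3$. Use Taylor's theorem in
$z$ when $x\le2\pi$, and (\ref{u}) otherwise. We obtain
$|F(\alpha_ae^{i\theta})-F(\alpha_a)|\lesssim r^2x^2\|g\|$, and so
\begin{equation}\label{lin}
\Big|\int u_a\,d\chi_a\Big|\lesssim r^2\|g\|/v=\|g\|/k .
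\end{equation}
The functional $g\mapsto u_a(\theta)$ has norm $O(rx)$, and
$\sum_a\int r^2x^2|d\chi_a|\lesssim kr^2/v=1$. So $\Re P$ has the stated form.

Suppose $\tau\le\tau_0$, a small constant. By (\ref{S}) and (\ref{u}),
\[
\int|u_a|^3e^{|u_a|}|d\chi_a|\lesssim\tau^3,\qquad
\int u_a^2\,d\chi_a=-\frac{(\alpha_ag'(\alpha_a))^2}{V_a}+o(\tau^2).
\]
Together with (\ref{lin}) this gives
\[
\log R_a=\int\big(u_a+\tfrac12u_a^2\big)d\chi_a+O(\tau^3+\tau^2/k).
\]
Summing over $a$ proves (a). It also proves (b) for $\tau\le\tau_0$, once $\tau_0$
is small in terms of $\eta$.

Suppose next that $\tau_0\le\tau\le v^{1/4}$. For $x\le v^{-1/8}$, (\ref{S}) and
(\ref{u}) give
\[
\Re(S_a+u_a)\le-(1-o(1))t^2/2-ty_a .
\]
For $x>v^{-1/8}$ we have $|u_a|\lesssim v^{3/4}\log(1+x)=o(v\log(1+x^2))$, so this
range contributes $o(1)$ to $R_a$. Therefore
$\log|R_a|\le\frac12y_a^2+o(1+\tau^2)$. As $\tau\ge\tau_0$, the errors add up to
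$o(\|g\|^2)$. \hfill$\square$

\medskip
It remains to control the functions $f$ that are far from $\ell$ and from its
rotations. Write $f_\varphi(z)=f(e^{i\varphi}z)$, and let
\[
\rho(f)=\min_\varphi\|f_\varphi-\ell\| .
\]
The minimum is over all angles in the unitary case, and over $\varphi\in\{0,\pi\}$
in the real cases.

\begin{prop}\label{global}
Fix $\kappa\in(0,1]$. In the unitary and the real cases respectively,
\begin{align*}
\E\big[|\Phi|^2;\ \rho>\kappa B\big]&=o\big(\cN^2h^{-1}e^{\|\ell\|_D^2}\big),\\
\E\big[|\Phi|;\ \rho>\kappa B\big]&=
o\big(\cN e^{\frac12\|\ell\|_D^2}(e^{[\ell,\m]}+e^{[\ell,\m^-]})\big).
\end{align*}
\end{prop}

\noindent Proof. \quad
Put $\alpha_{k+a}=\alpha_a$. For angles $\Theta_1,\dots,\Theta_{2k}$ let
$b=\frac12\sum_{n=1}^{2k}e_{\alpha_n\exp(i\Theta_n)}$. By Cauchy's formula,
$|\Phi|^2\prod\alpha_a^{2\mu_a}$ is at most the mean of $W(b)$ over $\Theta$ in the
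unitary case. In the real cases, $|\Phi|\prod\alpha_a^{\mu_a}$ is at most the mean
of $W(b)$ over $\Theta$ with $\Theta_{k+a}=-\Theta_a$, and then $b$ is real. We have
\[
\Delta:=\|\ell\|_D^2-\|b\|_D^2=\tfrac14\sum_{n,l}D_{nl}(\Theta_n-\Theta_l).
\]
By (\ref{d}) there is an index $l$ such that $\varphi=\Theta_l$ satisfies
\begin{equation}\label{align}
\sum_nd(\Theta_n-\varphi)\lesssim\Delta/k .
\end{equation}
In the real cases $\varphi=-\Theta_l$ does so too. Since
$d(\theta+\theta')\le2d(\theta)+2d(\theta')$, we get
$d(2\Theta_l)\lesssim\Delta/k^2$. Hence (\ref{align}) also holds with $\varphi$
the point of $\{0,\pi\}$ nearest to $\Theta_l$.

The function $\rho$ is invariant under these rotations. Replacing $f$ by
$f_\varphi$, which in the real cases may replace $\m$ by $\m^-$, we can take
$\varphi=0$ when estimating $\E[W(b);\rho>\kappa B]$. Now
$\|e_{\alpha_n\exp(i\theta)}-e_{\alpha_n}\|_D^2=2D_{nn}(\theta)$. Also
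$|\m(\alpha_ne^{i\theta})-\m(\alpha_n)|\lesssim1+d(\theta)$, by (\ref{u}) and
$\|\m\|\lesssim1$. So (\ref{align}) gives
\[
\|b-\ell\|_D^2\lesssim\Delta,\qquad |[b-\ell,\m]|\lesssim k+\Delta/k,
\]
the second bound being needed only in the real cases.

Let $M=\E W(\ell)$. By Proposition \ref{airy}, $M$ is comparable to the
exponential prefactor in (\ref{BO}) or (\ref{BE}). For the symbols $b$ and
$2b-\ell$ the determinants are at most $e^{C\sqrt K}\le e^{Ck}$, by (\ref{trace}).
It follows first that
\[
\E W(b)\le Me^{-c\Delta+Ck}.
\]
Second, $W(b)^2=W(\ell)W(2b-\ell)$ and
$\|2b-\ell\|_D^2\le\|\ell\|_D^2+2\|b-\ell\|_D^2$. As $\rho\le\|g\|$,
Cauchy--Schwarz and Proposition \ref{fluct}(a) give
\[
\E[W(b);\rho>\kappa B]\le Me^{-c\kappa^2B^2+C\Delta+Ck}.
\]
Use the second estimate when $\Delta$ is below a small multiple of $B^2$, and the
first otherwise. Since $k=o(B^2)$, we find in all cases
\[
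\E[W(b);\rho>\kappa B]\le Me^{-c'B^2-c'\Delta},\qquad c'=c'(\kappa)>0 .
\]

Finally, $\int e^{-ckd(\theta)}d\theta\lesssim h$ for large $k$. By (\ref{align}),
the mean of $e^{-c'\Delta}$ is therefore at most $2k(Ch)^{2k-1}$ in the unitary
case, and at most $2(Ch)^k$ in the real cases. As $p_a\gtrsim h/\sqrt v$, the ratio
of the left side of each claim to the quantity in the $o(\cdot)$ is at most
$(C\sqrt v)^{2k}e^{-c'k\sqrt v}$. This tends to $0$. \hfill$\square$

\section{Evaluation of the averages}\label{s5}

We now prove Theorem \ref{main}. After passing to a subsequence, either
$v\to\infty$ or $v$ is bounded.

\subsection*{The real cases with $v\to\infty$}

Apply (\ref{S}) and (\ref{u}) with $\theta=\pi$ and $\alpha_a=r$. Since
$rB=v^{3/4}$, we see that $\|f-\ell\|\le B$ implies $f(r)>f(-r)$. The events
$\|f-\ell\|\le B$ and $\|f_\pi-\ell\|\le B$ are therefore disjoint. Moreover
$\Phi(f_\pi)=(-1)^{|\mu|}\Phi(f)$. So, up to the error in Proposition \ref{global},
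\begin{equation}\label{two}
\E_{N,\epsilon,\m}\Phi={\mathcal I}(\epsilon,\m)
+(-1)^{|\mu|}{\mathcal I}\big((-1)^N\epsilon,\m^-\big),\qquad
{\mathcal I}(\epsilon,\m):=\E_{N,\epsilon,\m}\big[\Phi;\|g\|\le B\big].
\end{equation}
Here $g$ is real, so $y_a=0$. By Propositions \ref{fluct}(a) and \ref{local}(b),
$X_k=1_{\|g\|\le B}\prod_aR_a$ is bounded in $L^2(\Pt)$. Now (\ref{factor}) and
Propositions \ref{airy}, \ref{fluct}(b) and \ref{local}(a) give
\begin{equation}\label{I}
{\mathcal I}(\epsilon,\m)=\cN e^{\frac12\|\ell\|_D^2+[\ell,\m]}A_k(\m)
\big(\det(I+\epsilon\A_s)+o(1)\big),
\end{equation}
where $A_k(\m)\asymp1$ does not depend on $N$, $\epsilon$ or $s$.

Insert this into (\ref{dict}) and divide by the same expression with $s=+\infty$.
In the cases O and Sp we have $\m^-=\m$ and $|\mu|$ even. For O, the sum over
$\epsilon$ produces $F_4(s)$. For Sp, both terms of (\ref{two}) have sign
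$\epsilon=-1$ because $N$ is even, and we obtain $F_1(s)$. For sym,
\[
[\ell,\m]-[\ell,\m^-]=\sum_a\log\frac{1+\alpha_a}{1-\alpha_a}\gtrsim K\to\infty .
\]
The second term of (\ref{two}) is then negligible, and the limit is again $F_1(s)$.

\subsection*{The unitary case with $v\to\infty$}

Here the two saddle points are replaced by a circle of them. Let
$w(f)=e^{2\Re[\ell,f]}$, and let $w^\circ(f)$ be the mean of $w(f_\varphi)$ over
$\varphi$. With $V=\sum_aV_a\asymp K^2/h^2$, put
\[
Y=\frac{|\Phi|^2}{2\sqrt{\pi V}\,\cN^2w^\circ}.
\]
Both $Y$ and the law of $f$ are rotation invariant. Hence
\begin{equation}\label{gauge}
Z^{\rm U}_N=2\sqrt{\pi V}\,\cN^2\,\E[wY]
=2\sqrt{\pi V}\,\cN^2e^{\|\ell\|_D^2}\big(F_2(s)+o(1)\big)\,\Et Y .
\end{equation}
We must show that $\Et Y\asymp1$, and that it is independent of $N$ up to $o(1)$.

Let $e$ be the unit vector with entries $\sqrt{V_a/V}$, and let
$y=\sum_ae_ay_a=O(\|g\|)$. Write $t=\varphi\sqrt V$ and $x=|\varphi|/h$. By
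(\ref{S}) and (\ref{u}),
\[
\log\frac{w(f_\varphi)}{w(f)}=2\Re\sum_a\big(S_a(\varphi)+u_a(\varphi)\big)
=-t^2-2ty+O\Big(\frac{|t|^3+\|g\|t^2}K\Big).
\]
The same quantity is at most $-cK^2\log(1+x^2)+CK\|g\|\log(1+x)$. On fixed balls,
dominated convergence gives $w^\circ/w=(1+o(1))e^{y^2}/(2\sqrt{\pi V})$. For
$\|g\|\le B$, integrating only over $|t+y|\le1$ gives
$w^\circ/w\gtrsim V^{-1/2}e^{y^2-C\|g\|^3/K}$.

Combine these with (\ref{factor}) and Proposition \ref{local}. On fixed balls
$Y=e^{2\Re P-y^2+o(1)}$. As $B=o(K)$, for every $\eta>0$ and large $k$ we have
\begin{equation}\label{Y}
Y\le Ce^{Q+C\|g\|+\eta\|g\|^2}\quad(\|g\|\le B),\qquad Q:=\sum_ay_a^2-y^2 .
\end{equation}

We claim that $\Et e^{pQ}=O(1)$ for some $p>1$. Let $\Pi=I-ee^T$, and let $\gamma$
be a centred Gaussian vector with covariance $p\Pi/2$. Then
$e^{pQ}=\E_\gamma\exp(2\sum\gamma_ay_a)$. Also $\sum\gamma_ay_a=\Re[\delta,g]$,
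where
\[
\delta=-i\sum_a\frac{\gamma_a}{\sqrt{V_a}}\frac{\alpha_az}{1-\alpha_az},\qquad
\|\delta\|_D^2=\gamma^T\Gamma\gamma,\qquad
\Gamma_{ab}=\frac{\zeta_{ab}(1+\zeta_{ab})}{\sqrt{V_aV_b}} .
\]
The matrix $\Gamma$ is positive semidefinite, with $\Gamma e=e$ and
$\tr\Gamma\lesssim1$. Tameness gives $\Gamma_{ab}\ge ce_ae_b$. Thus
$\Gamma-cee^T$ has non-negative entries and the positive eigenvector $e$, so its
norm is $1-c$. Hence $\Pi\Gamma\Pi\le1-c$. For $1<p<1/(1-c)$, (\ref{LU}) gives
\[
\Et e^{pQ}\le C\det(I-p\Pi\Gamma\Pi)^{-1/2}=O(1),
\]
as claimed.

By (\ref{Y}) with $\eta$ small, H\"older's inequality and Proposition
\ref{fluct}(a), the function $X_k=1_{\|g\|\le B}Y$ is bounded in $L^{p'}(\Pt)$ for
some $p'>1$. So Proposition \ref{fluct}(b) applies to it.

It remains to show that $\Et[Y;\|g\|>B]\to0$. The event $\rho>\kappa B$ is
rotation invariant. It therefore contributes $o(1)$, by Proposition \ref{global}
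and $\sqrt V\gtrsim1/h$. On the event $\rho\le\kappa B$, invariance of $Y$,
(\ref{Y}) and $Q\lesssim\|g\|^2$ give $Y\le Ce^{C\kappa^2B^2}$. Since
$\Pt(\|g\|>B)\le Ce^{-cB^2}$, this part is also $o(1)$ when $\kappa$ is small.
Dividing (\ref{gauge}) by its value for $s=+\infty$ gives the limit $F_2(s)$.

\subsection*{Bounded $v$}

Now $r\asymp k^{-1/2}$, the parts $\mu_a$ are bounded by a constant $j_0\ge2$, and
$n:=|\mu|\asymp k$. From (\ref{alpha}), $n=(\sum\alpha_a)^2+O(1)$, and hence
$|\ell-\sqrt n\,z|_*=O(1)$. So (\ref{LU}), (\ref{LR}) and Propositions \ref{airy}
and \ref{fluct} remain valid with $\ell$ replaced by $\sqrt n\,z$. We make this
replacement. Then $f_1=\sqrt n+g_1$, and $f_m=g_m$ for $m\ge2$, while
\[
\Sigma:=1+\sum_{m=2}^{j_0}|f_m|\lesssim1+\|g\|,\qquad |g_1|\lesssim\|g\| .
\]

For $j\le j_0$ we have the polynomial identity
\[
j!\,[z^j]e^f=f_1^j+j(j-1)f_1^{j-2}f_2+\cdots .
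\]
Every term after the first is $O(|f_1|^{j-i}\Sigma^{i/2})$ for some $2\le i\le j$.
The right side therefore has modulus at most $(|f_1|^2+C\Sigma)^{j/2}$. With
$q=\max(|f_1|,\sqrt n/10)$,
\[
(|f_1|^2+C\Sigma)^{n/2}\le q^ne^{50C\Sigma},\qquad
q^n\le n^{n/2}e^{-n}e^{\sqrt n|f_1|}.
\]
Put $\cN=n^{n/2}e^{-n}/\prod\mu_a!$ and $c_\mu=n^{-1}\sum\mu_a(\mu_a-1)$. We have
shown the first of the following statements, and the second, which holds on fixed
balls, follows by expanding the same identity:
\[
|\Phi|\le\cN e^{\sqrt n|f_1|+C\Sigma},\qquad
\Phi=\cN e^{\sqrt nf_1}\exp\big(-\tfrac12g_1^2+c_\mu g_2+o(1)\big).
\]

In the real cases, split the average according to the sign of $f_1$, whose law has
no atoms. This gives (\ref{two}) exactly, with the event $f_1>0$ in place of
$\|g\|\le B$. The function $X_k=1_{f_1>0}\Phi/(\cN e^{\sqrt nf_1})$ is bounded in
modulus by $e^{C\Sigma}$, so Proposition \ref{fluct} yields (\ref{I}). We conclude
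as before, noting that $[\ell,\m]-[\ell,\m^-]=2\sqrt n$ in the case sym.

In the unitary case $w^\circ=I_0(2\sqrt n|f_1|)$. The Bessel function satisfies
$I_0(u)\gtrsim e^u(1+u)^{-1/2}$ for $u\ge0$, and $I_0(u)\sim e^u/\sqrt{2\pi u}$ as
$u\to\infty$. Define $Y$ as before, with $V$ replaced by $n$. Then
$Y\lesssim(1+|g_1|)e^{C\Sigma}$ everywhere, and on fixed balls
\[
Y=\exp\big(-(\Re g_1)^2+2c_\mu\Re g_2+o(1)\big).
\]
Proposition \ref{fluct}(b) applies to $Y$, and (\ref{gauge}) gives the limit
$F_2(s)$. This completes the proof of Theorem \ref{main}. \hfill$\square$

\end{document}
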